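\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp and nearly sharp constants\\ for total variation homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_1,\dots,P_n$ and $Q_1,\dots,Q_n$ be probability measures with averages
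$\bar P$ and $\bar Q$. Kontorovich showed that
\[
\TV\Big(\bigotimes_{i=1}^n P_i,\bigotimes_{i=1}^n Q_i\Big)
\ \ge\ c\,\TV(\bar P^{\otimes n},\bar Q^{\otimes n}),
\]
and that the best universal constant lies between $0.1489$ and $8/9$.
We narrow this range to
\[
0.5761\ldots=\frac{\e}{\e+2}\ \le\ c\ \le\ \frac9{14}=0.6428\ldots
\]
For $n=2,3,4$ we find the optimal constants, which are $2/3$, $9/14$ and
$64/99$. We also find the optimal constant for every $n$ in two classes of
families, one of them consisting of the families that are invariant under
exchanging $P$ and $Q$. In both classes, the best constant independent of $n$
is $9/14$. The proofs express total variation as a Cauchy average of a Fourier
transform and bound the cost of a repeated coordinate by symmetrizing it.
\end{abstract}

\section{Introduction}

Given probability measures $P_1,\dots,P_n$ on a measurable space $\Omega$, write
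\[
\vec P=P_1\otimes\cdots\otimes P_n,\qquad
\bar P=\frac1n\sum_{i=1}^nP_i,\qquad
\bar{\vec P}=\bar P^{\otimes n},
\]
and likewise for $Q_1,\dots,Q_n$. Homogenization, the passage from $\vec P$ to
$\bar{\vec P}$, replaces a product by a more tractable one, and we ask by how
much it can increase total variation. Let $c_n$ be the largest number such that
\begin{equation}\label{eq:hom}
\TV(\vec P,\vec Q)\ \ge\ c_n\TV(\bar{\vec P},\bar{\vec Q})
\end{equation}
for all families of $n$ pairs on all measurable spaces, and let $c=\inf_n c_n$.
Since $c_1=1$, we assume $n\ge2$ throughout. Kontorovich \cite{K-principle}
proved that $c>0.1489$ and asked for the exact value. His earlier paper
\cite{K-bernoulli} gives $c\le8/9$ and conjectures that $8/9$ is optimal for
Bernoulli products.

Our main result is
\[
\frac{\e}{\e+2}\ \le\ c\ \le\ \frac9{14},
\]
which determines $c$ within a factor of $1.116$. The upper bound is attained as
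the exact value of $c_3$. We also show that the constant $8/9$ fails as soon as
$\Omega$ has three points.

The argument takes place on the Fourier side. For a pair $P,Q$ with densities
$p,q$ relative to a $\sigma$-finite measure $\mu$, put
\begin{equation}\label{eq:z}
z_{P,Q}(t):=\int_{\{pq>0\}}\sqrt{pq}\,
\exp\Big(\frac{\ii t}{2}\log\frac pq\Big)\dd\mu,\qquad t\in\R.
\end{equation}
This does not depend on $\mu$. It is the Fourier transform of the measure by
which \cite{K-principle} encodes the pair, and in keeping with that paper we
call functions of this form \emph{admissible}. For bounded measurable functions
on $\R$, define
\[
\av h:=\int_\R h(t)\,\frac{\dd t}{\pi(1+t^2)},
\qquad
T(z):=\av{1-\re z}.
\]
We write $z^*$ for the complex conjugate of $z$. The starting point is an
elementary identity.

\begin{theorem}\label{thm:fourier}
For all pairs of probability measures $P,Q$ and $P',Q'$,
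\[
\TV(P,Q)=T(z_{P,Q}),\qquad |z_{P,Q}|\le1,\qquad z_{Q,P}=z_{P,Q}^*,\qquad
z_{P\otimes P',\,Q\otimes Q'}=z_{P,Q}\,z_{P',Q'}.
\]
\end{theorem}

Draw $n$ indices independently and uniformly from $[n]$, and let $N_i$ be the
number of times that $i$ is drawn. The sharp constants are expressed through
\[
K_n:=\E\max(N_1,N_2).
\]
Lemma~\ref{lem:K} below shows that
\begin{equation}\label{eq:K}
K_2=\frac32,\qquad K_3=\frac{14}9,\qquad K_4=\frac{99}{64},\qquad
\frac32\le K_n\le\frac{14}9\quad\text{for all }n\ge2.
\end{equation}

We call $z_1,\dots,z_n$ \emph{swap-invariant} if there is an involution
$\sigma$ of $[n]$, possibly with fixed points, such that
$z_{\sigma(i)}=z_i^*$ for all $i$. A family of pairs $(P_i,Q_i)$ is
swap-invariant if its functions \eqref{eq:z} are. This is the case whenever each
$(P_{\sigma(i)},Q_{\sigma(i)})$ is a relabelled copy of $(Q_i,P_i)$. Examples
with $\sigma$ the identity are Gaussian shifts and the pairs
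$(\Ber(p_i),\Ber(1-p_i))$.

The analytic content of the paper is the following comparison between a product
and the power of an average.

\begin{theorem}\label{thm:analytic}
Let $z_1,\dots,z_n$ be admissible, and put
\[
D:=T(z_1\cdots z_n),\qquad
H:=T\Big(\Big(\frac1n\sum_{i=1}^nz_i\Big)^{n}\Big).
\]
Then
\begin{itemize}
\item[$\mathrm{(a)}$] $H\le\big(1+2(1-1/n)^n\big)\,D$;
\item[$\mathrm{(b)}$] $H\le(2-K_n)\,D+(K_n-1)\sum_{i=1}^nT(z_i)$;
\item[$\mathrm{(c)}$] $H\le K_nD$ if $z_1,\dots,z_n$ is swap-invariant;
\item[$\mathrm{(d)}$] $H\le K_nD$ if $n\le4$.
\end{itemize}
\end{theorem}

The factor $K_n$ is forced by a family with only two informative coordinates.

\begin{theorem}\label{thm:example}
Let $\Omega=\{0,1,2,3,4\}$ and $0<\varepsilon<1$, and take
\[
P_1=(1-\varepsilon)\delta_1+\varepsilon\delta_3,\quad Q_1=\delta_1,\qquad
P_2=\delta_2,\quad Q_2=(1-\varepsilon)\delta_2+\varepsilon\delta_4,
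\]
with $P_i=Q_i=\delta_0$ for $3\le i\le n$. This family is swap-invariant, and
\[
\TV(\vec P,\vec Q)=\varepsilon,\qquad
\sum_{i=1}^n\TV(P_i,Q_i)=2\varepsilon,\qquad
\TV(\bar{\vec P},\bar{\vec Q})=1-\E(1-\varepsilon)^{\max(N_1,N_2)}.
\]
In particular, $\TV(\bar{\vec P},\bar{\vec Q})/\TV(\vec P,\vec Q)\to K_n$ as
$\varepsilon\downarrow0$.
\end{theorem}

These three theorems combine to give the main result.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[$\mathrm{(i)}$] For every $n\ge2$,
\[
\frac1{1+2(1-1/n)^n}\le c_n\le\frac1{K_n},
\qquad\text{and hence}\qquad
\frac{\e}{\e+2}\le c\le\frac9{14}.
\]
\item[$\mathrm{(ii)}$] $c_2=2/3$, $c_3=9/14$ and $c_4=64/99$.
\item[$\mathrm{(iii)}$] For every $n\ge2$, the optimal constant in
\eqref{eq:hom} over swap-invariant families is $1/K_n$. The same is true over
the families with $\sum_i\TV(P_i,Q_i)\le2\TV(\vec P,\vec Q)$. In either class,
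the optimal constant independent of $n$ is $9/14$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z_i=z_{P_i,Q_i}$. By Theorem~\ref{thm:fourier}, $\TV(\vec P,\vec Q)=D$.
The measure $\bar{\vec P}$ is the uniform mixture of the products
$P_{i_1}\otimes\cdots\otimes P_{i_n}$ over $(i_1,\dots,i_n)\in[n]^n$, and
similarly for $\bar{\vec Q}$. Since $\TV$ is jointly convex and $T$ is affine,
\[
\TV(\bar{\vec P},\bar{\vec Q})
\le n^{-n}\sum_{i_1,\dots,i_n}T(z_{i_1}\cdots z_{i_n})=H.
\]
The lower bounds in (i) now follow from Theorem~\ref{thm:analytic}(a) and
$(1-1/n)^n\le1/\e$. Those in (ii) follow from part (d). Those in (iii) follow
from parts (c) and (b), since $(2-K_n)+2(K_n-1)=K_n$. All the upper bounds come
from Theorem~\ref{thm:example}, whose family belongs to both classes in (iii).
The numerical values are given by \eqref{eq:K}.
\end{proof}

We conjecture that $c_n=1/K_n$ for all $n$, which would give $c=9/14$. For
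unrestricted families with $n\ge5$ we have not proved this, and (i) is the best
bound we obtain.

\subsection*{Related work}

The closest earlier work is \cite{K-principle}, from which we take the encoding
of a pair by a measure on $\R$ and the reduction to averaged encodings. That
paper then linearizes, applies Khintchine's inequality, and treats large
distances separately. Theorem~\ref{thm:analytic}(a) is its convolution
inequality in Fourier form, with the constant $6.7129$ lowered to
$1+2/\e<1.7358$. The Bernoulli case was treated first in \cite{K-bernoulli}.
Our lower bound applies to that case too, but the $8/9$ conjecture for
two-point spaces is not decided here.

Subsequently, Avital, Kontorovich, Vershynin and Zou \cite{AKVZ} characterized
the total variation between products up to universal factors, and Kontorovich
\cite{K-local} determined which $f$-divergences admit a homogenization
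inequality. To our knowledge, the range $0.1489<c\le8/9$ had not been narrowed.
The inequality $H\le\frac32D$ for $n=2$ is already in \cite{K-local}, so only
its sharpness is new. That paper also splits sampling multiplicities into
layers, as we do for Theorem~\ref{thm:analytic}(b).

Several of our tools are classical. The function \eqref{eq:z} is the Hellinger
transform \cite{Torgersen} at a complex argument. Estimating absolute moments
by characteristic functions and symmetrization goes back to von Bahr and Esseen
\cite{vBE}, and applying the AM--GM inequality under such an integral is
familiar from Haagerup's work on the Khintchine constants \cite{Haagerup}.
Lemma~\ref{lem:scalar} is a case of Ressel's Hornich--Hlawka inequality for
Bernstein functions \cite{Ressel}. Lemma~\ref{lem:subsets} is the total
variation analogue of a norm inequality of Djokovi\'c \cite{Djokovic} and of
Smiley and Smiley \cite{Smiley}. We include proofs of both lemmas.

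\section{Proofs}

\subsection{Theorems \ref{thm:fourier} and \ref{thm:example}}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
By Cauchy--Schwarz, $|z_{P,Q}|\le\int\sqrt{pq}\dd\mu\le1$. Exchanging $p$ and
$q$ conjugates the integrand in \eqref{eq:z}, and for product pairs the
integrand factorizes. The Cauchy law has characteristic function $\e^{-|x|}$,
so Fubini's theorem gives
\[
\av{z_{P,Q}}
=\int_{\{pq>0\}}\sqrt{pq}\,\e^{-\frac12|\log(p/q)|}\dd\mu
=\int\min(p,q)\dd\mu
=1-\TV(P,Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The pair $(P_2,Q_2)$ is a relabelled copy of $(Q_1,P_1)$, and $z_{P_i,Q_i}=1$
for $i\ge3$. Hence the family is swap-invariant and its marginal distances sum
to $2\varepsilon$. The only point charged by both $\vec P$ and $\vec Q$ is
$(1,2,0,\dots,0)$, to which each gives mass $1-\varepsilon$. Thus
$\TV(\vec P,\vec Q)=\varepsilon$.

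A string charged by both $\bar{\vec P}$ and $\bar{\vec Q}$ lies in
$\{0,1,2\}^n$. Let $\nu$ give masses $1-2/n$, $1/n$, $1/n$ to $0,1,2$. If
$x\in\{0,1,2\}^n$ has $k$ ones and $\ell$ twos, then
\[
\bar{\vec P}(x)=(1-\varepsilon)^k\nu^{\otimes n}(x),\qquad
\bar{\vec Q}(x)=(1-\varepsilon)^\ell\nu^{\otimes n}(x).
\]
Under $\nu^{\otimes n}$, the pair $(k,\ell)$ has the law of $(N_1,N_2)$.
Therefore
\[
1-\TV(\bar{\vec P},\bar{\vec Q})
=\sum_x\min\big(\bar{\vec P}(x),\bar{\vec Q}(x)\big)
=\E(1-\varepsilon)^{\max(N_1,N_2)}
=1-K_n\varepsilon+O(\varepsilon^2).\qedhere
\]
\end{proof}

\begin{remark}
For $n=2$, three points suffice. Replace $\delta_4$ by $\delta_1$ in $Q_2$. Then
$\TV(\vec P,\vec Q)$ is still $\varepsilon$, while on $\{1,2,3\}$ we have
$\bar P=\frac12(1-\varepsilon,1,\varepsilon)$ and
$\bar Q=\frac12(1+\varepsilon,1-\varepsilon,0)$. The measure $\bar{\vec Q}$
exceeds $\bar{\vec P}$ exactly at $(1,1)$, $(1,2)$ and $(2,1)$, which gives
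$\TV(\bar{\vec P},\bar{\vec Q})=\frac32\varepsilon-\frac12\varepsilon^2$. So no
constant above $2/3$ is valid on a three-point space.
\end{remark}

\subsection{Proof of Theorem \ref{thm:analytic}}

Throughout this subsection, with the convention $0^0=1$, we write
\[
r_i:=|z_i|,\qquad r:=r_1\cdots r_n,\qquad z^N:=\prod_{i=1}^nz_i^{N_i}.
\]
Expanding the $n$th power in the definition of $H$ gives $H=\E\,T(z^N)$.

\subsubsection*{High-level proof outline}

The product $z^N$ omits some coordinates and repeats others. Adjoining
admissible factors can only increase $T$. We may therefore restore the omitted
coordinates and accompany each repeated $z_i$ by a copy of $z_i^*$. The repeats
then enter only through the nonnegative functions $r_i^2$, to which Jensen's
inequality applies at each frequency. This gives (a), and a variant of it gives
(c). Part (b) instead cuts $z^N$ into products over subsets of $[n]$ and bounds
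these by a Hlawka-type inequality. Part (d) uses both methods.

\begin{lemma}[Symmetrized increments]\label{lem:increment}
For admissible $u$ and $v$,
\begin{gather}
T(u)\le T(uv)\le T(u)+T(v),\label{eq:mono}\\
T(uv)\le T(u)+\av{|u|\,(1-|v|^2)}.\label{eq:incr}
\end{gather}
Moreover,
\begin{equation}\label{eq:budget}
\av{1-r}\le D.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:fourier}, products and conjugates of admissible functions
are admissible. By the same theorem, \eqref{eq:mono} restates two standard
facts: marginalization does not increase total variation, and total variation
is subadditive over products. Applying the first inequality of \eqref{eq:mono}
to $uv$ and $v^*$, we get
\[
T(uv)\le T(u|v|^2)=T(u)+\av{(\re u)(1-|v|^2)},
\]
which implies \eqref{eq:incr} because $|v|\le1$. Finally, \eqref{eq:budget}
follows from $\re(z_1\cdots z_n)\le r$.
\end{proof}

\begin{lemma}[Random exponents]\label{lem:jensen}
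Let $M_1,\dots,M_n$ be nonnegative random variables, not necessarily
independent, and let $s>0$ satisfy $\E M_i\le s$ for all $i$. Then
$\E\prod_ir_i^{M_i}\ge r^s$ at every $t\in\R$.
\end{lemma}

\begin{proof}
This is trivial where $r=0$. Elsewhere, Jensen's inequality and $\log r_i\le0$
give
\[
\E\exp\Big(\sum_iM_i\log r_i\Big)\ge\exp\Big(\sum_i\E M_i\,\log r_i\Big)\ge r^s.
\qedhere
\]
\end{proof}

For the next two lemmas, let $w_1,\dots,w_n$ be a uniformly random reordering
of $z_1,\dots,z_n$, and define
\[
f(k):=\E\,T(w_1\cdots w_k),\qquad g_k:=|w_1\cdots w_k|^{1/k}\qquad(1\le k\le n),
\]
with $f(0):=0$. Thus $nf(1)=\sum_iT(z_i)$, and $f(k)\le f(n)=D$ by
\eqref{eq:mono}.

\begin{lemma}[Products over random subsets]\label{lem:subsets}
For $0\le k\le n$,
\[
f(k)\le\frac{k(n-k)}{n(n-1)}\sum_{i=1}^nT(z_i)+\frac{k(k-1)}{n(n-1)}\,D.
\]
\end{lemma}

\begin{proof}
We first show that all admissible $u_1,u_2,u_3$ satisfy
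\begin{equation}\label{eq:hlawka}
T(u_1u_2)+T(u_1u_3)+T(u_2u_3)\le T(u_1)+T(u_2)+T(u_3)+T(u_1u_2u_3).
\end{equation}
Each $u_j$ is the Fourier transform of a positive measure on $\R$ of mass at
most one. Place the missing mass at a point $\infty$, absorbing under addition,
and let $X_1,X_2,X_3$ be independent with the resulting laws. For
$A\subseteq\{1,2,3\}$,
\[
T\Big(\prod_{j\in A}u_j\Big)=1-\E\exp\Big(-\Big|\sum_{j\in A}X_j\Big|\Big),
\]
so \eqref{eq:hlawka} follows by taking expectations in Lemma~\ref{lem:scalar}.

Put $d(k):=kf(1)-f(k)$, so that $d(1)=0$. For $3\le m\le n$ and
$1\le j\le m-2$, split $w_1\cdots w_m$ into blocks of $1$, $j$ and $m-1-j$
factors. Applying \eqref{eq:hlawka} to the blocks and taking expectations gives
\[
d(m)-d(m-1)\le\big[d(j+1)-d(j)\big]+\big[d(m-j)-d(m-1-j)\big].
\]
When summed over $j$, each bracket telescopes to $d(m-1)$. Hence
$(m-2)\,d(m)\le m\,d(m-1)$, which says that $d(k)/(k(k-1))$ is nonincreasing
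for $2\le k\le n$. It follows that
\[
d(k)\ge\frac{k(k-1)}{n(n-1)}\,d(n),
\]
and this holds trivially for $k=0,1$. Substituting the definition of $d$
proves the lemma.
\end{proof}

\begin{lemma}[Geometric means]\label{lem:geometric}
For $1\le k\le n$ and every integer $\ell\ge0$,
\begin{gather}
\E\av{1-g_k^n}\le D,\label{eq:g1}\\
f(1)\le\E\av{1-g_k^2},\label{eq:g2}\\
\E\,T(w_1^{1+\ell}w_2\cdots w_k)\le f(k)+\ell\,\E\av{g_k^k(1-g_k^2)}.\label{eq:g3}
\end{gather}
\end{lemma}

\begin{proof}
In $g_k^n$, each $r_i$ has exponent $n/k$ with probability $k/n$ and exponent
$0$ otherwise. Lemma~\ref{lem:jensen} gives $\E g_k^n\ge r$, and
\eqref{eq:budget} then gives \eqref{eq:g1}.

By \eqref{eq:incr} with $u=1$, we have $T(w_1)\le\av{1-|w_1|^2}$. Applying
\eqref{eq:incr} $\ell$ times with $v=w_1$, each time with $|u|\le g_k^k$, gives
\[
T(w_1^{1+\ell}w_2\cdots w_k)\le T(w_1\cdots w_k)+\ell\av{g_k^k(1-|w_1|^2)}.
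\]
Take expectations in these two inequalities. Since $g_k$ is symmetric in
$w_1,\dots,w_k$, we may replace $|w_1|^2$ by $\frac1k\sum_{j\le k}|w_j|^2$,
which is at least $g_k^2$ by AM--GM. This proves \eqref{eq:g2} and
\eqref{eq:g3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
We take the four parts in turn.

\paragraph{Part (a).}
Let $u=z_1\cdots z_n$ and $v=\prod_iz_i^{(N_i-1)_+}$. Then
$uv=z^N\prod_{i:N_i=0}z_i$, so \eqref{eq:mono} and \eqref{eq:incr} give
\[
T(z^N)\le T(uv)\le D+\av{r\,(1-|v|^2)}.
\]
Since $\E N_i=1$, we have $\E(N_i-1)_+=\Prb(N_i=0)=(1-1/n)^n$. With
$s:=2(1-1/n)^n$, Lemma~\ref{lem:jensen} yields $\E|v|^2\ge r^s$. For
$0<x\le1$,
\[
x(1-x^s)\le s\,x\log(1/x)\le s(1-x).
\]
Together with \eqref{eq:budget}, this gives
\[
H\le D+\av{r(1-r^s)}\le D+s\av{1-r}\le(1+s)D.
\]

\paragraph{Part (b).}
Let $A_m:=\{i:N_i\ge m\}$, so that $z^N=\prod_{m=1}^n\prod_{i\in A_m}z_i$.
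Given its size $k$, the set $A_m$ is a uniformly random $k$-subset of $[n]$.
The two coefficients in Lemma~\ref{lem:subsets} are the probabilities that such
a subset contains $1$ but not $2$, and that it contains both. By subadditivity
and that lemma,
\begin{align*}
H\le\sum_{m=1}^n\E f(|A_m|)
&\le\sum_{m=1}^n\Big(\Prb(N_1\ge m>N_2)\sum_iT(z_i)+\Prb(N_1\ge m,\,N_2\ge m)\,D\Big)\\
&=\E(N_1-N_2)_+\sum_iT(z_i)+\E\min(N_1,N_2)\,D.
\end{align*}
As $\E N_1=\E N_2=1$, the two expectations equal $K_n-1$ and $2-K_n$.

\paragraph{Part (c).}
Define
\[
M_i:=\begin{cases}
\max(N_i,N_{\sigma(i)}),&\sigma(i)\ne i,\\
2\lceil N_i/2\rceil,&\sigma(i)=i.
\end{cases}
\]
If $\sigma(i)\ne i$, then $z_iz_{\sigma(i)}=r_ir_{\sigma(i)}$ and
$M_i=M_{\sigma(i)}$. If $\sigma(i)=i$, then $z_i$ is real and $M_i$ is even.
Hence $\prod_iz_i^{M_i}=\prod_ir_i^{M_i}$. In the first case $\E M_i=K_n$, and
in the second
\[
\E M_i=1+\Prb(N_i\text{ is odd})=1+\frac{1-(1-2/n)^n}2\le\frac32\le K_n.
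\]
Since $M_i\ge N_i$, we may apply \eqref{eq:mono}, Lemma~\ref{lem:jensen},
Bernoulli's inequality and \eqref{eq:budget}, in that order, to get
\[
H\le\E\Big\langle1-\prod_ir_i^{M_i}\Big\rangle\le\av{1-r^{K_n}}
\le K_n\av{1-r}\le K_nD.
\]

\paragraph{Part (d).}
For $n=2$, use part (b) and $T(z_i)\le D$.

For $n=3$, grouping the $27$ index sequences by their multiplicities gives
\[
9H=\E\,T(w_1^3)+6\,\E\,T(w_1^2w_2)+2D.
\]
By \eqref{eq:incr} with $u=1$ and $v=w_1^3$, followed by \eqref{eq:g1},
\[
\E\,T(w_1^3)\le\E\av{1-g_1^6}\le2\,\E\av{1-g_1^3}\le2D.
\]
For $x\in[0,1]$ we have
$1-x^3=\int_x^13y^2\dd y\ge x^2\int_x^13y\dd y=\frac32x^2(1-x^2)$. So
\eqref{eq:g3} and \eqref{eq:g1} give
\[
\E\,T(w_1^2w_2)\le D+\E\av{g_2^2(1-g_2^2)}
\le D+\tfrac23\,\E\av{1-g_2^3}\le\tfrac53D.
\]
Therefore $9H\le(2+10+2)D=14D$.

For $n=4$, the multiplicity patterns $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and
$(1,1,1,1)$ account for $4$, $48$, $36$, $144$ and $24$ of the $256$ sequences.
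Thus
\[
64H=\E\,T(w_1^4)+12\,\E\,T(w_1^3w_2)+9\,\E\,T(w_1^2w_2^2)
+36\,\E\,T(w_1^2w_2w_3)+6D.
\]
By subadditivity, the first and third expectations are at most $4f(1)$ and
$2f(2)$. Bounding the other two by \eqref{eq:g3} and using $f(3)\le D$, we
obtain
\[
64H\le4f(1)+30f(2)+42D+24\,\E\av{g_2^2(1-g_2^2)}+36\,\E\av{g_3^3(1-g_3^2)}.
\]
Lemma~\ref{lem:subsets} gives $f(2)\le\frac43f(1)+\frac16D$. With
\eqref{eq:g2} for $k=2$ and $k=3$, this yields
\[
4f(1)+30f(2)\le5D+44f(1)\le5D+24\,\E\av{1-g_2^2}+20\,\E\av{1-g_3^2}.
\]
Consequently,
\[
64H\le47D+24\,\E\av{1-g_2^4}+\E\av{(20+36g_3^3)(1-g_3^2)}.
\]
On $[0,1]$ we have $36x^3\le8+28x^2$, so
$(20+36x^3)(1-x^2)\le28(1-x^4)$. By \eqref{eq:g1}, we conclude that
$64H\le(47+24+28)D=99D$.
\end{proof}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:scalar}
Let $\phi(x)=\e^{-|x|}$ for $x\in\R$, and let $\phi(\infty)=0$, where $\infty$
is absorbing under addition. For all $x,y,s\in\R\cup\{\infty\}$,
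\[
\phi(x)+\phi(y)+\phi(s)+\phi(x+y+s)\le1+\phi(x+y)+\phi(x+s)+\phi(y+s).
\]
\end{lemma}

\begin{proof}
The inequality is symmetric in the three variables. If $s=\infty$, it follows
from $\phi(x+y)\ge\phi(x)\phi(y)$ and $(1-\phi(x))(1-\phi(y))\ge0$. If all three
variables are real, then two of them have the same sign. Since $\phi$ is even,
we may assume $0\le x\le y$. Put
\[
G(s):=\phi(s)-\phi(x+s)-\phi(y+s)+\phi(x+y+s).
\]
The claim is that $G(s)\le G(0)$, where $G(0)=(1-\e^{-x})(1-\e^{-y})\ge0$.
Because $G(s)=G(-x-y-s)$, it suffices to consider $s\ge-(x+y)/2$, and such $s$
satisfy $s\ge-y$. We have
\[
G(s)=\begin{cases}
\e^{-s}G(0),&s\ge0,\\
\e^{s}-\e^{-s}\big(\e^{-x}+\e^{-y}-\e^{-x-y}\big),&-x\le s\le0,\\
\e^{s}(1-\e^{x})+\e^{-y-s}(\e^{-x}-1),&-y\le s\le-x.
\end{cases}
\]
The first expression is at most $G(0)$, the second increases to $G(0)$ as
$s\uparrow0$, and the third is nonpositive.
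\end{proof}

\begin{lemma}\label{lem:K}
We have $K_2=3/2$, $K_3=14/9$ and $K_4=99/64$. The sequence $(K_n)_{n\ge4}$ is
nonincreasing, with limit
\[
1+\e^{-2}\sum_{k\ge0}\Big(\frac1{k!\,k!}+\frac1{k!\,(k+1)!}\Big)=1.5237\ldots
\]
In particular, \eqref{eq:K} holds.
\end{lemma}

\begin{proof}
Write $N_1-N_2=\xi_1+\dots+\xi_n$, where the $\xi_j$ are independent, take each
of the values $\pm1$ with probability $1/n$, and vanish otherwise. Let
$W=\xi_1+\dots+\xi_{n-1}$. By exchangeability,
\[
K_n-1=\E(N_1-N_2)_+=n\,\E\big[\xi_n\mathbf 1\{W+\xi_n>0\}\big]
=\Prb(W\in\{0,1\}).
\]
This probability is $1/2$ for $n=2$ and $(3+2)/9$ for $n=3$. For $n=4$ we have
$W+3\sim\Bin(6,\frac12)$, and it is $(20+15)/64$. As $n\to\infty$, $W$
converges in law to the difference of two independent Poisson variables of
mean one, which gives the stated limit.

For monotonicity, the symmetry of $N_1-N_2$ and the identity
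$|x|=\frac2\pi\int_0^\infty(1-\cos tx)\,t^{-2}\dd t$ give
\[
K_n-1=\frac12\E|N_1-N_2|
=\frac1\pi\int_0^\infty\Big[1-\Big(1-\frac{2(1-\cos t)}n\Big)^n\Big]\frac{\dd t}{t^2}.
\]
It remains to note that for fixed $a\in[0,4]$, the sequence $(1-a/n)^n$ is
nondecreasing in $n\ge4$.
\end{proof}

\end{document}
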